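\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bbL}{\mathbb L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\grP}{\mathfrak P}
\newcommand{\grJ}{\mathfrak J}
\newcommand{\grd}{\mathfrak d}
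\newcommand{\opp}{\mathrm{opp}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Ribet bimodules via lattice chains]{Ribet bimodules via lattice chains and principal polarizations of superspecial abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xue and Yang [arXiv:2608.17345] determine which local invariants occur for principally polarized superspecial abelian varieties with an action of a maximal order in a totally indefinite quaternion algebra. Outside the smallest dimension, they also show that exactly one variety with such invariants is principally polarizable. We give a shorter and more elementary proof of their theorem. To a bilattice over the maximal order of a local quaternion division algebra we attach a periodic chain of four ordinary lattices. A basis adapted to the chain decomposes the bilattice. A polarization becomes a symplectic form whose duality reverses the chain, and the conditions of Xue and Yang are read off from this symmetry.
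\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$, and choose a supersingular elliptic curve $E$ over $k$. The ring $\calR\coloneqq\End(E)$ is a maximal order in the quaternion $\Q$-algebra $D$ with ramification set $\{p,\infty\}$. A product $X$ of supersingular elliptic curves is called \emph{superspecial}, and it can be studied through the right $\calR$-lattice $\Hom(E,X)$. For instance, Ibukiyama, Katsura and Oort \cite{IKO} describe the principal polarizations of $X$ by hermitian forms on this lattice.

An action of a second quaternion order on $X$ turns $\Hom(E,X)$ into a \emph{bilattice}, that is, a bimodule which is finitely generated and torsion-free over the base ring. Ribet \cite{Ribet} used such bimodules to study the bad reduction of Shimura curves. Let $O_B$ be the maximal order of a local quaternion division algebra, with maximal ideal $\grP$. Ribet showed that an $(O_B,O_B)$-bilattice $L$ with $\grP L=L\grP$ is a sum of copies of $O_B$ and $\grP$. Terakado, Xue and Yu \cite{TXY26} dropped this hypothesis in rank two, where two further bilattices $\bbL_1,\bbL_2$ appear; we recall them in Section~\ref{sec:local}. Xue and Yang then treated all ranks.

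\begin{thm}[{\cite[Theorem~1.2]{XY}}]\label{thm:class}
Each $(O_B,O_B)$-bilattice $L$ has the form
\[
L\simeq O_B^{\oplus r_1}\oplus\grP^{\oplus r_2}\oplus\bbL_1^{\oplus t_1}\oplus\bbL_2^{\oplus t_2},
\]
and $L$ determines the quadruple $(r_1,r_2,t_1,t_2)$, called its \emph{structural invariant}.
\end{thm}

The global data are a totally real field $F$ of degree $d$, a totally indefinite quaternion $F$-algebra $B$ with a positive involution $*$, and a $*$-stable maximal $O_F$-order $\calO\subset B$. A bar always denotes the canonical involution. By \cite[\S21]{Mumford} there is $\gamma\in B^\times$ with $\gamma^2\in F$ totally negative such that
\begin{equation}\label{eq:gamma}
\bar\gamma=-\gamma,\qquad \alpha^*=\gamma\bar\alpha\gamma^{-1}\quad(\alpha\in B).
\end{equation}
An \emph{$\calO$-abelian variety} $(X,\iota)$ is an abelian variety $X$ over $k$ with a ring embedding $\iota:\calO\hookrightarrow\End(X)$. It is \emph{principally polarizable} if some principal polarization $\lambda$ of $X$ satisfies $\lambda\circ\iota(\alpha^*)=\iota(\alpha)^\vee\circ\lambda$ for all $\alpha\in\calO$. The corresponding notion for bimodules is a non-degenerate form, with values in the algebra acting on the right, such that
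\begin{equation}\label{eq:herm}
\langle y,x\rangle=\ol{\langle x,y\rangle},\qquad
\langle x,y\beta\rangle=\langle x,y\rangle\beta,\qquad
\langle\alpha x,y\rangle=\langle x,\alpha^*y\rangle.
\end{equation}
We call it a \emph{$*$-hermitian form}. It is \emph{perfect} on a bilattice if that bilattice is its own dual.

As in \cite{XY}, we assume throughout that $\calR\otimes_\Z O_F$ is a maximal order in $D\otimes_\Q F$. Among the finite places ramified in $B$, let $\Sigma$ consist of those above $p$ and $\Xi$ of the others. At these places $\ord_v$ denotes the normalized valuation of $B_v$. For $v\in\Sigma$ we fix an $O_{F_v}$-isomorphism $\calR\otimes_\Z O_{F_v}\simeq\calO_v$. A superspecial $\calO$-abelian variety $(X,\iota)$ of dimension $n$ then has a structural invariant at $v$, namely that of $\Hom(E,X)\otimes_{O_F}O_{F_v}$, and comparing ranks gives
\begin{equation}\label{eq:rank}
r_1+r_2+2t_1+2t_2=n/d.
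\end{equation}

\begin{thm}[{\cite[Theorem~1.4]{XY}}]\label{thm:local}
For $v\in\Sigma$, an $(\calO_v,\calO_v)$-bilattice carries a perfect $*$-hermitian form precisely when its structural invariant satisfies
\begin{equation}\label{eq:Sigma}
\begin{cases}
r_1=r_2 & \text{if $\ord_v(\gamma)$ is odd},\\
r_1,r_2\in2\Z\text{ and }t_1=t_2 & \text{if $\ord_v(\gamma)$ is even}.
\end{cases}
\end{equation}
Any two such forms are isometric.
\end{thm}

The main theorem of Xue and Yang reads as follows.

\begin{thm}[{\cite[Theorem~1.5]{XY}}]\label{thm:main}
Keep the above assumptions.
\begin{enumerate}[(i),leftmargin=*]
\item The dimension $n$ of a principally polarizable superspecial $\calO$-abelian variety is a multiple of $2d$, and
\begin{equation}\label{eq:Xi}
n/(2d)\text{ is even, or }\ord_v(\gamma)\text{ is odd for all }v\in\Xi.
\end{equation}
\item Let $n$ be a positive multiple of $2d$ satisfying \eqref{eq:Xi}. Prescribe at each $v\in\Sigma$ a quadruple in $\Z_{\geq0}^4$ satisfying \eqref{eq:rank}. These quadruples are the structural invariants of a principally polarizable superspecial $\calO$-abelian variety of dimension $n$ if and only if \eqref{eq:Sigma} holds at every $v\in\Sigma$.
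\item In the situation of (ii), suppose that \eqref{eq:Sigma} holds at every $v\in\Sigma$ and that $n>2d$. Then the number of isomorphism classes of $n$-dimensional superspecial $\calO$-abelian varieties with the prescribed invariants is the narrow class number $h^+(F)$. Exactly one of these classes is principally polarizable.
\end{enumerate}
\end{thm}

Our purpose is to simplify the proof. In \cite{XY}, Theorem~\ref{thm:class} is reduced to Ribet's theorem by means of Nakayama algebras and Gorenstein orders. Theorem~\ref{thm:local} comes from two parallel analyses of quaternionic Gram matrices. The passage to Theorem~\ref{thm:main} uses the Hasse principle for simply connected groups and local classification results from \cite{Shimura,TXY23}. We replace these steps by two observations.
\begin{enumerate}[(1),leftmargin=*]
\item An $(O_B,O_B)$-bilattice gives a periodic chain of lattices with steps of length $r_1$, $2t_1$, $r_2$, $2t_2$. Choosing a basis in each step proves Theorem~\ref{thm:class}, Ribet's case included. Duality reverses the chain, and this gives \eqref{eq:Sigma}.
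\item The $*$-hermitian forms on the simple $(B,D)$-bimodule are all proportional, and endomorphisms rescale them by the reduced norm. So the only rational classification that we need follows from the norm theorem for quaternion algebras.
\end{enumerate}
The prime $2$ needs no separate treatment.

Several ideas are borrowed. Pairs of lattices, and the sum and intersection of a lattice with its Frobenius conjugate, are familiar from Dieudonn\'e theory; see Kudla and Rapoport \cite[\S\S2--3]{KR}. In rank two, Arenas and Arenas-Carmona \cite{AA} already relate the $O_B$-stable lattices to the tree of $\mathrm{PGL}_2$ over the center. The passage from quaternion hermitian forms to alternating forms goes back to Shimura \cite{Shimura}. The twist by $\gamma$ is used in \cite{TXY23,XY}, and condition \eqref{eq:Xi} is due to Terakado, Xue and Yu \cite{TXY23}. The translation into bilattices and the use of reduced norms in part (iii) follow \cite{XY}. No result of \cite{Ribet,TXY23,TXY26,XY} is assumed, and the classical theorems that we use are stated where they are needed.

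Section~\ref{sec:local} classifies local bilattices, and Section~\ref{sec:global} counts global ones. Section~\ref{sec:dual} deals with local self-duality, and Section~\ref{sec:pol} proves Theorem~\ref{thm:main}. The uniqueness assertion of Theorem~\ref{thm:local} plays no role in that proof; we derive it in Section~\ref{subsec:unique} for completeness.

\section{Local Ribet bilattices and lattice chains}\label{sec:local}

The base ring is understood to act in the same way on both sides of a bimodule. Bimodules are finitely generated, and lattices in a vector space have full rank. If $B$ is a quaternion algebra over any field $F$, then $B\otimes_FB^{\opp}=\End_F(B)$. Hence every $(B,B)$-bimodule can be written as
\begin{equation}\label{eq:W}
V=W\otimes_FB
\end{equation}
for an $F$-vector space $W$, and bimodule maps are the same as $F$-linear maps between the spaces $W$. For the rest of this section, $F$ is a nonarchimedean local field with uniformizer $\pi$.

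\subsection{Bilattices when both algebras are division}\label{subsec:div}
Let $B$ be the quaternion division $F$-algebra and $K\subset B$ an unramified quadratic extension of $F$. By \cite[Corollaire~II.1.7]{Vigneras},
\[
O_B=O_K\oplus O_K\Pi,\qquad \Pi^2=\pi,\qquad \Pi a=\bar a\Pi\quad(a\in K),
\]
and $\grP=\Pi O_B$. Write $O_K=O_F[\theta]$, so that $c\coloneqq\theta-\bar\theta$ is a unit with $\bar c=-c$. The bilattice $\bbL_1$ (resp.\ $\bbL_2$) is defined by having a right $O_B$-basis $x,\Pi x$ with $ax=xa$ (resp.\ $ax=x\bar a$) for all $a\in O_K$.

Let $V$ be as in \eqref{eq:W} and put $W_K\coloneqq W\otimes_FK$, with conjugation $x\mapsto\bar x$ acting on the second factor. Then $V=W_K\oplus W_K\Pi$, and $\Pi x=\bar x\Pi$ for $x\in W_K$. For $O_K$-lattices $M,N$ in $W_K$ we write
\[
(M,N)\coloneqq M\oplus N\Pi,\qquad M^+\coloneqq M+\ol M,\qquad M^-\coloneqq M\cap\ol M.
\]
Multiplication by $\Pi$ is given by
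\begin{equation}\label{eq:Pi}
(M,N)\Pi=(\pi N,M),\qquad \Pi(M,N)=(\pi\ol N,\ol M).
\end{equation}
An $O_K$-lattice $P$ with $\ol P=P$ is spanned by $P\cap W$. Indeed, if $x=x_0+\theta x_1\in P$ with $x_i\in W$, then $x_1=(x-\bar x)/c$ lies in $P$, and so does $x_0$. This applies to $M^\pm$ and $N^\pm$.

\begin{lemma}\label{lem:chain}
The bilattices in $V$ are the pairs $(M,N)$ for which
\begin{equation}\label{eq:chain}
\pi N^+\subseteq M^-\subseteq M^+\subseteq N^-\subseteq N^+.
\end{equation}
\end{lemma}

\begin{proof}
The projection of $V$ onto $W_K$ along $W_K\Pi$ is $x\mapsto(\theta x-x\bar\theta)c^{-1}$. It preserves every bilattice, so every bilattice is a pair $(M,N)$. By \eqref{eq:Pi}, a pair is stable under $\Pi$ on both sides exactly when $\pi N^+\subseteq M$ and $M^+\subseteq N$. Since $\pi N^+$ and $M^+$ are stable under conjugation, this is \eqref{eq:chain}.
\end{proof}

The four bilattices of Theorem~\ref{thm:class} look as follows. Square brackets denote $O_K$-spans. In the first two columns $W$ is a line with basis $u$ or $w$, and in the last two $W_K$ is a plane with basis $e,\bar e$ or $z,\bar z$.
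\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & uO_B\simeq O_B & w\grP\simeq\grP & O_BeO_B\simeq\bbL_1 & O_Bz\grP\simeq\bbL_2\\ \hline
M & [u] & [\pi w] & [e,\pi\bar e] & [\pi z,\pi\bar z]\\
N & [u] & [w] & [e,\bar e] & [z,\pi\bar z]
\end{array}
\end{equation}
The generator $x$ in the definition of $\bbL_1$ is $e$, and that of $\bbL_2$ is $z\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Write $L=(M,N)$. The successive quotients in \eqref{eq:chain} are vector spaces over $O_K/\pi O_K$, and
\[
M^+/M^-=M/M^-\oplus\ol M/M^-,\qquad N^+/N^-=N/N^-\oplus\ol N/N^-.
\]
Choose families $u_i\in M^-\cap W$, $e_i\in M$, $w_i\in N^-\cap W$ and $z_i\in N$ that lift bases of $M^-/\pi N^+$, $M/M^-$, $N^-/M^+$ and $N/N^-$ respectively. The vectors $u_i,e_i,\bar e_i,w_i,z_i,\bar z_i$ together lift a basis of $N^+/\pi N^+$, so they form a basis of $N^+$. By construction,
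\[
M=[u_i,e_i]+\pi N^+,\qquad N=[u_i,e_i,\bar e_i,w_i,z_i]+\pi N^+.
\]
Thus $L$ is the direct sum of the bilattices $u_iO_B$, $w_i\grP$, $O_Be_iO_B$ and $O_Bz_i\grP$ of \eqref{eq:table}.

The chain \eqref{eq:chain} is compatible with isomorphisms and direct sums. So \eqref{eq:table} shows that the multiplicities in any decomposition of $L$ are given by
\begin{equation}\label{eq:steps}
\begin{aligned}
r_1&=\dim M^-/\pi N^+, &\qquad 2t_1&=\dim M^+/M^-,\\
r_2&=\dim N^-/M^+, & 2t_2&=\dim N^+/N^-.
\end{aligned}
\end{equation}
In particular they depend only on $L$.
\end{proof}

\begin{remark}
It is also shown in \cite{XY} that the bimodule $L/L\Pi$ determines $L$. This can be seen from \eqref{eq:Pi}. The two eigenspaces $M/\pi N$ and $(N/M)\Pi$ of $L/L\Pi$ have dimensions $r_1+t_1+t_2$ and $r_2+t_1+t_2$, and left multiplication by $\Pi$ has ranks $t_1$ and $t_2$ on them. By symmetry, $L/\Pi L$ determines $L$ as well.
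\end{remark}

\subsection{Bilattices when one algebra is split}\label{subsec:split}
Let $O_1,O_2$ be maximal orders in quaternion $F$-algebras $B_1,B_2$, at least one of which is split. If $B_1$ is split, identify $O_1$ with $\Mat_2(O_F)$ and put $\Delta\coloneqq O_2$. Otherwise identify $O_2$ with $\Mat_2(O_F)$ and put $\Delta\coloneqq O_1$. Then
\[
T\coloneqq O_F^2\otimes_{O_F}\Delta
\]
is an $(O_1,O_2)$-bilattice of $O_F$-rank $8$, where $O_F^2$ consists of columns in the first case and of rows in the second. The order $O_1\otimes O_2^{\opp}\simeq\Mat_2(\Delta)$ is maximal. Lattices over a maximal order in a central simple $F$-algebra are determined by their rank \cite[Theorem~18.7]{Reiner}, so every bilattice of $O_F$-rank $8m$ is isomorphic to $T^{\oplus m}$.

\begin{lemma}\label{lem:norm}
Let $L$ be a nonzero $(O_B,O_B)$-bilattice, or let $L=T^{\oplus m}$ with $m\geq1$. Then the reduced norm of the algebra of bimodule endomorphisms of $L\otimes F$ maps $\Aut(L)$ onto $O_F^\times$.
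\end{lemma}

\begin{proof}
The image is compact, so it lies in $O_F^\times$. For surjectivity it suffices to treat one direct summand. On $T$ we multiply by $\Delta^\times$ from the unused side, and $\Nrd(\Delta^\times)=O_F^\times$. For the bilattices in \eqref{eq:table}, the reduced norm is the determinant on $W$. In the first two columns we use scalars. In the third, for $a\in O_K^\times$, the automorphism $e\mapsto ae$, $\bar e\mapsto\bar a\bar e$ is defined over $F$ and has determinant $a\bar a$. These norms exhaust $O_F^\times$ because $K/F$ is unramified. The same works in the fourth column.
\end{proof}

\section{Global Ribet bilattices and superspecial $\calO$-abelian varieties}\label{sec:global}

We return to the global notation of the introduction and put $H\coloneqq D\otimes_\Q F$. The order $\calR\otimes O_F$ is maximal and has reduced discriminant $pO_F$. Hence the finite places ramified in $H$ are exactly those above $p$. An $(\calO,\calR)$-bilattice is the same as an $(\calO,\calR\otimes O_F)$-bilattice over $O_F$. Its completion at a finite place $v$ falls under Section~\ref{subsec:div} if $v\in\Sigma$, and under Section~\ref{subsec:split} otherwise.

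\subsection{Bilattices with given structural invariants}
The Brauer class of $B\otimes_FH^{\opp}$ is killed by $2$ and is ramified at all real places. So this algebra is isomorphic to $\Mat_2(C)$ for a totally definite quaternion $F$-algebra $C$. Consequently there is a single simple $(B,D)$-bimodule $S$. It has $F$-dimension $8$, $D$-rank $2d$ and endomorphism algebra isomorphic to $C$. Every bilattice of $\calR$-rank $n$ is therefore isomorphic to a bilattice in
\[
V\coloneqq S^{\oplus m},\qquad n=2dm.
\]
Let $A\simeq\Mat_m(C)$ be the endomorphism algebra of $V$. Hats denote finite adelic completions, and a superscript $1$ denotes the kernel of $\Nrd$. We use two classical theorems.
\begin{itemize}[leftmargin=*]
\item \emph{The norm theorem} \cite[Theorems~33.4 and~33.15]{Reiner}. Over a nonarchimedean local field, the reduced norm of a central simple algebra is surjective. Globally, $\Nrd(C^\times)=\Nrd(A^\times)$ is the group $F_{>0}^\times$ of totally positive elements.
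\item \emph{Strong approximation} \cite[Theorem~7.12]{PR}. If $m\geq2$, then $A^1$ is dense in $\widehat A^1$.
\end{itemize}

\begin{prop}\label{prop:count}
Let $L$ be a bilattice in $V$, with $m\geq2$. The bilattices in $V$ with the same structural invariants as $L$ are the $gL$ with $g\in\widehat A^\times$. The map $gL\mapsto\Nrd(g)$ induces a bijection from their isomorphism classes to the narrow class group $\widehat F^\times/F_{>0}^\times\widehat O_F^\times$.
\end{prop}

\begin{proof}
By Section~\ref{sec:local}, the bilattices in question are those that are locally isomorphic to $L$ everywhere. They agree with $L$ at almost all places, which gives the first assertion. Put $U\coloneqq\prod_v\Aut(L_v)$. Then $gL\simeq g'L$ if and only if $g'\in A^\times gU$. We have $\Nrd(U)=\widehat O_F^\times$ by Lemma~\ref{lem:norm}, so the map is well defined and surjective by the norm theorem. If $g$ and $g'$ have the same image, we may change $g$ within $A^\times gU$ so that $\Nrd(g)=\Nrd(g')$. Since $gUg^{-1}$ is open, strong approximation gives $g'g^{-1}\in A^1gUg^{-1}$, that is, $g'\in A^1gU$.
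\end{proof}

\subsection{Abelian varieties and their bilattices}
We recall three facts, valid for $n\geq2$. Every superspecial abelian variety of dimension $n$ is isomorphic to $E^n$ (Deligne, Ogus, Shioda; see \cite[\S1.6]{LO}). Every right $\calR$-lattice of rank $n$ is free (Eichler; see \cite[Theorem~34.9]{Reiner}). Finally, let $\lambda_0$ be the product polarization of $E^n$, whose Rosati involution is $g\mapsto\bar g^{\,t}$. Then $\lambda\mapsto\lambda_0^{-1}\lambda$ identifies the principal polarizations of $E^n$ with the positive definite hermitian matrices in $\GL_n(\calR)$ \cite[Proposition~2.8]{IKO}.

\begin{lemma}\label{lem:dict}
Sending $(X,\iota)$ to $L\coloneqq\Hom(E,X)$ matches the isomorphism classes of superspecial $\calO$-abelian varieties of dimension $n$ with those of $(\calO,\calR)$-bilattices of $\calR$-rank $n$. Moreover, $(X,\iota)$ is principally polarizable if and only if $L$ carries a perfect positive definite $*$-hermitian form.
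\end{lemma}

\begin{proof}
Both sets are empty unless $2d\mid n$, so let $n\geq2$. By the first two facts, both are the set of $\GL_n(\calR)$-conjugacy classes of embeddings $\iota:\calO\hookrightarrow\Mat_n(\calR)$. For $g=\lambda_0^{-1}\lambda$, the compatibility of $\lambda$ with $\iota$ reads $g\,\iota(\alpha^*)=\ol{\iota(\alpha)}^{\,t}g$. This is the last identity of \eqref{eq:herm} for the form $\bar x^tgy$ on $\calR^n$.
\end{proof}

\section{Self-dual local bilattices}\label{sec:dual}

\subsection{Symplectic bimodules}\label{subsec:sympl}
Let $B_1,B_2$ be quaternion algebras over a field $F$ of characteristic different from $2$. We call an $F$-valued bilinear form $\omega$ on a $(B_1,B_2)$-bimodule \emph{balanced} if
\[
\omega(\alpha x\beta,y)=\omega(x,\bar\alpha y\bar\beta)\qquad(\alpha\in B_1,\ \beta\in B_2).
\]
A \emph{symplectic structure} is a non-degenerate alternating balanced form. Over a local or global field, $L^\sharp\coloneqq\{y\mid\omega(L,y)\subseteq O_F\}$ denotes the ordinary dual of a lattice $L$.

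In the global setting, let $\grd$ be the different of $F/\Q$. Let $\grJ$ be the different of $\calR$, so that $\calR$ and $\grJ^{-1}$ are dual under the reduced trace.

\begin{lemma}\label{lem:trace}
For a $(B,D)$-bimodule $V$, the formula
\[
\Trd\langle x,y\rangle=\Tr_{F/\Q}\,\omega(x,\gamma^{-1}y)
\]
matches the $*$-hermitian forms on $V$ with the symplectic structures on the $(B,H)$-bimodule $V$. The hermitian dual of a bilattice $L$ is $\grd^{-1}\gamma L^\sharp\grJ$.
\end{lemma}

\begin{proof}
Put $b(x,y)\coloneqq\Trd\langle x,y\rangle$. The form $\langle~,~\rangle$ is recovered from $b$ through $\Trd(\langle x,y\rangle\beta)=b(x,y\beta)$. In this way the forms \eqref{eq:herm} correspond to the non-degenerate symmetric $\Q$-bilinear forms with $b(\alpha x\beta,y)=b(x,\alpha^*y\bar\beta)$. Elements of $F$ are self-adjoint for such a form, so $b(x,\gamma y)=\Tr_{F/\Q}\,\omega(x,y)$ for a unique $F$-bilinear $\omega$. By \eqref{eq:gamma} we have $\alpha^*\gamma=\gamma\bar\alpha$ and $\gamma^*=-\gamma$. Hence the conditions on $b$ say exactly that $\omega$ is a symplectic structure. Finally,
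\[
\langle L,y\rangle\subseteq\calR
\iff b(L\grJ^{-1},y)\subseteq\Z
\iff \omega(\grd L\grJ^{-1},\gamma^{-1}y)\subseteq O_F,
\]
and the last condition means that $y\in\grd^{-1}\gamma L^\sharp\grJ$.
\end{proof}

The next lemma holds over any field $F$ as above.

\begin{lemma}\label{lem:line}
\begin{enumerate}[(1),leftmargin=*]
\item The alternating balanced forms on a $(B,B)$-bimodule $W\otimes_FB$ are the forms
\[
\omega(x\otimes a,y\otimes b)=\psi(x,y)\Trd(\bar ab)
\]
with $\psi$ an alternating form on $W$.
\item Let $S$ be a $(B_1,B_2)$-bimodule of $F$-dimension $8$. Then $S$ has a symplectic structure $\omega$, unique up to a factor in $F^\times$, and $\omega(gx,gy)=\Nrd(g)\,\omega(x,y)$ for all $g$ in the quaternion algebra $\End(S)$. In particular, $(S,a\omega)\simeq(S,\omega)$ whenever $a\in F^\times$ is a reduced norm from $\End(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\Trd(\bar ab)$ on $B$ is symmetric, non-degenerate and balanced. Its product with any non-degenerate bilinear form on $W$ is a non-degenerate balanced form $\omega_0$. Every balanced form is $\omega_0(x,gy)$ for a bimodule endomorphism $g$, and $g$ comes from $\End_F(W)$. So it has the stated shape for some bilinear $\psi$, and it is alternating exactly when $\psi$ is.

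(2) We must show that the alternating balanced forms make up a line, that its nonzero members are non-degenerate, and that $g$ acts on it by $\Nrd(g)$. These claims may be checked after extending $F$, so assume that $B_1=B_2$. Then $\dim W=2$ and $\Nrd$ is the determinant on $W$, and the claims follow from (1).
\end{proof}

For the rest of this section $F$ is a nonarchimedean local field and $O_i$ is a maximal order in $B_i$. We now write $\grJ$ for the different of $O_2$, which is its maximal ideal if $B_2$ is division and is $O_2$ otherwise. Let $\gamma\in B_1^\times$ be any element normalizing $O_1$. For a bilattice $L$ in a symplectic bimodule we put
\begin{equation}\label{eq:vee}
L^\vee\coloneqq\gamma L^\sharp\grJ,
\end{equation}
and we call $L$ \emph{self-dual} if $L^\vee=L$. When $\gamma$ is as in \eqref{eq:gamma}, the proof of Lemma~\ref{lem:trace}, with $\Tr_{F/\Q}$ and $\grd$ omitted, identifies self-dual bilattices with bilattices carrying a perfect $*$-hermitian form. Thus Theorem~\ref{thm:local} will follow from Propositions~\ref{prop:div} and~\ref{prop:unique}.

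Replacing $(\gamma,\omega)$ by $(a\gamma,a\omega)$ with $a\in F^\times$ does not change \eqref{eq:vee}. In the proofs we may therefore assume that $\gamma\in O_1^\times$ if $B_1$ is split, and that $\ord(\gamma)\in\{0,1\}$ if $B_1$ is division.

For two bilattices in the same space, consider the relative length
\[
\ell(L,L')\coloneqq\length_{O_F}L/(L\cap L')-\length_{O_F}L'/(L\cap L').
\]
Since $\grJ$ is principal, $L^\vee$ is the image of $L^\sharp$ under a fixed linear automorphism. Hence $\ell(L'^\vee,L^\vee)=\ell(L,L')$, and additivity gives
\begin{equation}\label{eq:length}
\ell(L'^\vee,L')=2\,\ell(L,L')\qquad\text{if $L$ is self-dual.}
\end{equation}

\subsection{Self-dual bilattices when both algebras are division}
Let $B_1=B_2=B$, with the notation of Section~\ref{subsec:div}.

\begin{prop}\label{prop:div}
The structural invariant of a self-dual bilattice satisfies \eqref{eq:Sigma}. Conversely, if $(r_1,r_2,t_1,t_2)$ satisfies \eqref{eq:Sigma}, then every symplectic bimodule of $B$-rank $r_1+r_2+2t_1+2t_2$ contains a self-dual bilattice with this invariant.
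\end{prop}

\begin{proof}
Let $\psi$ be as in Lemma~\ref{lem:line}(1). Extend it $K$-bilinearly to $W_K$, and write $P^\psi$ for the dual of an $O_K$-lattice $P$. For $x,y\in W_K$ we have
\[
\omega(x,y)=\Tr_{K/F}\psi(\bar x,y),\qquad \omega(x,y\Pi)=0,\qquad \omega(x\Pi,y\Pi)=-\pi\,\omega(x,y).
\]
As $K/F$ is unramified, $(M,N)^\sharp=(\ol M^\psi,\pi^{-1}\ol N^\psi)$. By \eqref{eq:Pi},
\begin{equation}\label{eq:dual}
(M,N)^\vee=
\begin{cases}
(\ol N^\psi,\ol M^\psi)&\text{if }\ord(\gamma)=0,\\
(\pi M^\psi,N^\psi)&\text{if }\ord(\gamma)=1.
\end{cases}
\end{equation}

Let $(M,N)$ be self-dual. Duality exchanges sums with intersections and preserves the lengths of quotients, so we can compare the steps \eqref{eq:steps}.

If $\ord(\gamma)=1$, then $(M^+)^\psi=\pi^{-1}M^-$ and $(N^-)^\psi=N^+$. Thus $N^-/M^+$ is dual to $\pi^{-1}M^-/N^+$, and $r_2=r_1$.

If $\ord(\gamma)=0$, then $(M^\pm)^\psi=N^\mp$. Thus $M^+/M^-$ is dual to $N^+/N^-$, and $t_1=t_2$. Moreover, $r_2=\dim\,(M^+)^\psi/M^+$ is the valuation of the determinant of an alternating matrix, so it is even. Then $r_1$ is even too, because $\dim W$ is even.

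For the converse, equip the bilattices \eqref{eq:table} with alternating forms as below. Pairs of basis vectors that are not listed, in either order, are orthogonal.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l|c}
 &\ord(\gamma)&\text{bilattice}&\text{form}&\text{invariant}\\ \hline
\text{(a)}&1&uO_B\oplus w\grP&\psi(u,w)=1&(1,1,0,0)\\
\text{(b)}&1&O_BeO_B&\psi(e,\bar e)=c&(0,0,1,0)\\
\text{(c)}&1&O_Bz\grP&\psi(z,\bar z)=c/\pi&(0,0,0,1)\\ \hline
\text{(d)}&0&u_1O_B\oplus u_2O_B&\psi(u_1,u_2)=1&(2,0,0,0)\\
\text{(e)}&0&w_1\grP\oplus w_2\grP&\psi(w_1,w_2)=1/\pi&(0,2,0,0)\\
\text{(f)}&0&O_BeO_B\oplus O_Bz\grP&\psi(e,z)=\psi(\bar e,\bar z)=1/\pi&(0,0,1,1)
\end{array}
\]
Each $\psi$ commutes with conjugation, so it is defined over $F$. The bases in \eqref{eq:table} show that in (a)--(c) the form $\psi$ is perfect on $N$ and $\pi^{-1}\psi$ is perfect on $M$. In (d)--(f) they show that $\psi$ pairs $\ol M$ perfectly with $N$. So all six blocks are self-dual by \eqref{eq:dual}, and their orthogonal sums realize every quadruple satisfying \eqref{eq:Sigma}. Since symplectic spaces $(W,\psi)$ of equal dimension are isometric, such a sum embeds in any symplectic bimodule of the same rank.
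\end{proof}

\subsection{Self-dual bilattices when one algebra is split}
We use the notation of Section~\ref{subsec:split}.

\begin{prop}\label{prop:split}
Suppose that $B_1$ or $B_2$ is split, and let $(S,\omega)$ be a symplectic bimodule of $F$-dimension $8$. The orthogonal sum $(S,\omega)^{\oplus m}$ contains a self-dual bilattice if and only if $B_1$ is split, or $\ord(\gamma)$ is odd, or $m$ is even.
\end{prop}

\begin{proof}
Every element of $F^\times$ is a reduced norm. By Lemma~\ref{lem:line}(2) we may thus take $S=T\otimes F$ with
\[
\omega(x\otimes a,y\otimes b)=\det(x,y)\Trd(\bar ab).
\]
Then $T^\sharp$ is the tensor product of $O_F^2$ with the inverse different of $\Delta$. If $B_1$ is split, this gives $T^\sharp=T\grJ^{-1}$ and $T^\vee=T$. Otherwise $T^\vee=\gamma\grP^{-1}T$, where $\grP$ is the maximal ideal of $O_1$, and this equals $T$ when $\ord(\gamma)=1$. In these cases $T^{\oplus m}$ is self-dual.

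There remains the case where $B_1$ is division and $\ord(\gamma)=0$, so that $T^\vee=\grP^{-1}T$. The only simple $\Mat_2(O_1)$-module has $O_F$-length $4$, so all relative lengths of bilattices are divisible by $4$. If a self-dual bilattice exists, then \eqref{eq:length} with $L'=T^{\oplus m}$ gives $4m\in8\Z$. Hence $m$ is even.

Conversely, $(S,\omega)^{\oplus2}\simeq(S,\omega)\oplus(S,-\omega)$. The map $(x,y)\mapsto(x+y,(x-y)/2)$ identifies the latter with $S\oplus S$ under the hyperbolic form $\omega(x,y')+\omega(y,x')$. There $T\oplus\grP^{-1}T$ is self-dual, which settles all even $m$.
\end{proof}

\subsection{Uniqueness of self-dual bilattices}\label{subsec:unique}
This subsection is not used in the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:unique}
Every self-dual $(O_B,O_B)$-bilattice is an orthogonal sum of the blocks \textup{(a)--(f)}. Its isometry class is therefore determined by its structural invariant.
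\end{prop}

\begin{proof}
Let $L=(M,N)\neq0$ be self-dual. If $L$ contains a block $L_1$, then the orthogonal projection onto $L_1\otimes F$ sends $L$ into $L_1^\vee=L_1$. So $L_1$ splits off with a self-dual complement, and by induction it suffices to find one block. For this we need vectors $u\in M\cap W$, $w\in N\cap W$, $e\in M$, $z\in N$, as appropriate, with the pairings of that block. Their linear independence is then automatic.

If $P\subseteq\pi^jQ^\psi$ and $P\not\subseteq\pi^{j+1}Q^\psi$, then $\psi(P,Q)=\pi^jO_K$. So \eqref{eq:chain}, \eqref{eq:steps} and \eqref{eq:dual} give the following implications, with $\ord(\gamma)=1$ on the left and $\ord(\gamma)=0$ on the right:
\[
\begin{array}{ll}
\text{(a) } r_1>0\Rightarrow\psi(M^-,N^-)=O_K, &
\text{(d) } r_1>0\Rightarrow\psi(M^-,M^-)=O_K,\\[3pt]
\text{(b) } t_1>0\Rightarrow\psi(M,\ol M)=O_K, &
\text{(e) } r_2>0\Rightarrow\psi(N^-,N^-)=\pi^{-1}O_K,\\[3pt]
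\text{(c) } t_2>0\Rightarrow\psi(N,\ol N)=\pi^{-1}O_K, &
\text{(f) } t_1>0\Rightarrow\psi(M,N)=\pi^{-1}O_K.
\end{array}
\]
At least one applies, by \eqref{eq:Sigma}. Cases (a), (d) and (e) yield the block at once, since $M^-$ and $N^-$ are spanned by vectors of $W$. In case (b), the hermitian form $c^{-1}\psi(x,\bar y)$ on $M$ is integral and nonzero modulo $\pi$. As $K/F$ is unramified, it represents a unit, and hence $1$. Case (c) is the same, with $\pi c^{-1}\psi(x,\bar y)$ on $N$.

In case (f) put $\phi\coloneqq\pi\psi$. From $\ol M=N^\psi$ and $\pi\ol N\subseteq\ol M$ we get $\phi(\ol M,N)\subseteq\pi O_K$ and $\phi(\ol N,N)\subseteq O_K$. Choose $e\in M$ and $z\in N$ with $\phi(e,z)=1$. For $s\in O_F$, the vector $e_s\coloneqq e+\pi\theta s\bar z$ lies in $M$, and
\[
\frac{\phi(e_s,\bar e_s)}{\pi c}=\frac{\phi(e,\bar e)}{\pi c}-s-\pi s^2\,\frac{\theta\bar\theta\,\phi(z,\bar z)}{c}.
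\]
Both fractions on the right lie in $O_F$, so Hensel's lemma gives a root $s$. After replacing $e$ by $e_s$, we have $\phi(e,\bar e)=0$, and $\phi(e,z)$ is still a unit. Next subtract from $z$ the vector $\phi(\bar e,z)\phi(\bar e,\bar z)^{-1}\bar z\in\pi\ol N$, which does not change $\phi(e,z)$ modulo $\pi$. After rescaling $z$ we get $\phi(\bar e,z)=0$ and $\phi(e,z)=1$. Finally, subtracting $\theta c^{-1}\phi(z,\bar z)\bar e$ from $z$ preserves these relations and makes $\phi(z,\bar z)=0$. This is block (f).
\end{proof}

\section{Principal polarizations on superspecial $\calO$-abelian varieties}\label{sec:pol}

We resume the notation of Section~\ref{sec:global}.

\subsection{Positive definite hermitian bimodules}
The bimodule $B\otimes_\Q D$ carries the $*$-hermitian form
\[
\langle a\otimes x,b\otimes y\rangle\coloneqq\Tr_{B/\Q}(a^*b)\,\bar xy,
\]
which is positive definite because $*$ is positive. Restricting it to a simple sub-bimodule gives a positive definite $*$-hermitian form $\langle~,~\rangle_S$ on $S$. From now on $V=S^{\oplus m}$ carries the orthogonal sum of $m$ copies of this form.

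\begin{lemma}\label{lem:positive}
Every positive definite $*$-hermitian $(B,D)$-bimodule of $D$-rank $2dm$ is isometric to $V$.
\end{lemma}

\begin{proof}
Each sub-bimodule is non-degenerate, and its orthogonal complement is again a sub-bimodule. So the given bimodule is an orthogonal sum of simple ones, and we may assume that $m=1$. By Lemmas~\ref{lem:trace} and~\ref{lem:line}(2), the form is $\langle x,ay\rangle_S$ for some $a\in F^\times$. The space $S\otimes_\Q\R$ is the orthogonal sum of its components at the real places of $F$, so positivity forces $a\in F_{>0}^\times$. By the norm theorem $a\in\Nrd(C^\times)$, and Lemma~\ref{lem:line}(2) provides the isometry.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in Section~\ref{sec:global} that $n=2dm$ for an integer $m$. By Lemmas~\ref{lem:dict} and~\ref{lem:positive}, a superspecial $\calO$-abelian variety of dimension $n$ is principally polarizable if and only if its bilattice is isomorphic to a self-dual bilattice in $V$.

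Self-duality can be tested at each finite place $v$. The element $\gamma$ normalizes $\calO$ because $\calO^*=\calO$, and $\grJ$ generates the different of $\calR\otimes O_{F_v}$. By Lemma~\ref{lem:trace}, the hermitian dual at $v$ is therefore given by \eqref{eq:vee} with $\delta_v^{-1}\gamma$ in place of $\gamma$, where $\delta_v\in F_v^\times$ generates $\grd O_{F_v}$. When $B_v$ is division, this substitution does not change the parity of $\ord_v(\gamma)$.

(i) Apply Proposition~\ref{prop:split} at each $v\in\Xi$.

(ii) Necessity follows from Proposition~\ref{prop:div}. For sufficiency, take any bilattice in $V$. It is self-dual outside a finite set of places, which we enlarge to contain $\Sigma$. At each $v\in\Sigma$, replace its completion by a self-dual bilattice with the prescribed invariant, using Proposition~\ref{prop:div}. At each other place of the set, replace its completion by a self-dual bilattice, using Proposition~\ref{prop:split} and \eqref{eq:Xi}. These finitely many changes define a self-dual bilattice $L$ in $V$ with the required invariants.

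(iii) Here $m\geq2$. Proposition~\ref{prop:count}, applied to $L$, gives $h^+(F)$ isomorphism classes, and the class of $L$ is principally polarizable. Any principally polarizable class among them is represented by a self-dual bilattice $gL$ with $g\in\widehat A^\times$. By \eqref{eq:length}, $\ell(L_v,g_vL_v)=0$ for every $v$. So the determinant of $g_v$ on the $F_v$-space $V_v$ is a unit. This determinant is $\Nrd(g_v)^4$, because $\dim_FV=8m$ and $A$ has degree $2m$. Hence $\Nrd(g)\in\widehat O_F^\times$, and $gL\simeq L$ by Proposition~\ref{prop:count}.
\end{proof}

\end{document}
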